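# Estimating Survival under Informative Censoring from Paired Event Times in Phase II Oncology Trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trials based on the growth modulation index (GMI) record two progression times per patient, one on the prior treatment and one on the new treatment. Estimators of the GMI distribution treat censoring as noninformative given the recorded data. This fails when unmeasured disease severity drives both progression and dropout. We show that the prior progression time can remove the resulting bias from the survival curve. We assume that, given the censoring time, the two event times are exchangeable after an unknown increasing change of time scale. The margins, the symmetric copula and the dependence of censoring on a shared frailty are left unspecified. We prove that the time change and the survival function on the new treatment are identified, and we find the sharp identified set for the GMI distribution. We construct an estimator without tuning parameters that satisfies an exponential error bound at every sample size. Under regularity conditions it converges weakly to a Gaussian process and is semiparametrically efficient. We also give a distribution-free confidence band whose worst-case coverage is known exactly.

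## 1 Introduction

Many targeted cancer drugs are expected to delay progression without shrinking the tumor. To detect such a delay in a single-arm trial, Von Hoff [1] suggested comparing each patient's time to progression on the new treatment, $T_1$, with the same patient's time on the preceding treatment, $T_0$. The ratio $T_1/T_0$ is the growth modulation index (GMI). The time $T_0$ is observed, whereas $T_1$ may be censored at a time $C$.

Chen et al. [2] observed that the GMI is dependently censored even when $T_1$ is not. They estimated $S_{\rm G}(r)=\Pr(T_1/T_0>r)$ by averaging kernel Kaplan–Meier (KM) estimators over $T_0$. A recent benchmarking study recommends their method [3], while Edelmann et al. [4] advocate comparing the marginal distributions of the two times. Both approaches need censoring to be noninformative given what is recorded. However, the reason for pairing is that patients differ in an unmeasured way, and the same differences may affect dropout. Conditioning on $T_0$ does not remove this dependence, because $T_0$ measures the patient's prognosis with noise.

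Under informative censoring, a survival function is not identified from the censored times alone [5]. Existing remedies assume one of the following:

- a known copula [6], or a parametric copula with parametric margins [7];
- a proportional hazards structure with covariates or repeated spells [8, 9];
- an Archimedean copula and an excluded covariate [10];
- two kinds of proxy, completeness conditions and the existence of bridge processes [11].

In this paper we show that one prior event time and a symmetry assumption suffice, with none of these ingredients. Symmetry yields an equation for the time change between the two treatments. This equation has a monotonicity property that holds observation by observation. It gives uniqueness and finite-sample stability without any smoothness.

Two earlier ideas enter the construction. The first is to record which member of a pair fails first, as in stratified likelihoods and sign tests [12, 13] and in trimming and fixed-effects methods for panels [14, 15]. Those methods test a given symmetry or use a linear or proportional hazards model. The second is to describe an effect by a quantile map [16], as in changes-in-changes [17]. Ghanem et al. [18] correct for attrition by learning such a map from the respondents. That is not possible here, because whether $T_1$ is observed depends on $T_1$ itself. To our knowledge, the identification theorem, the estimator and the band below are new.

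Section 2 presents the model and the results. Section 3 works out an example, and Section 4 discusses the assumptions. The proofs are in the Appendix.

## 2 Methods

Let $T_0,T_1\in(0,\infty)$ have distribution functions $F_0,F_1$, and let $C\in(0,\infty]$. Put $Y=\min(T_1,C)$ and $\Delta=I(T_1\le C)$. We observe $n$ independent copies of $O=(T_0,Y,\Delta)$. Our model is the following.

**(A)** There is an increasing bijection $g$ of $[0,\infty)$ such that, with $V=g(T_0)$,
$$(V,T_1,C)\overset{d}{=}(T_1,V,C).$$
Moreover, $F_0$ is continuous and $\Pr(V=T_1)=\Pr(T_1=C)=0$.

Thus $F_1=F_0\circ g^{-1}$, and $g(s)/s$ is the factor by which the new treatment stretches a progression time $s$.

The main example is the *frailty model*. Given a latent variable $U$ of any dimension, $g(T_0)$, $T_1$ and $C$ are independent, and the first two have the same continuous distribution. The law of $U$, the conditional law of the event times and the conditional law of $C$ are otherwise arbitrary. Condition (A) also covers independent censoring with any symmetric copula density and any continuous, strictly increasing margins.

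Define
$$M=\min(V,Y),\qquad \varepsilon=I(V<Y)-\Delta I(Y<V).$$
The sign $\varepsilon$ is $1$ if $V$ comes first, $-1$ if $T_1$ comes first, and $0$ if censoring precedes both. Swapping $V$ and $T_1$ preserves $M$ and reverses $\varepsilon$. Hence
$$\mu(t):=\Pr(\varepsilon=1,M\le t)=\Pr(\varepsilon=-1,M\le t),$$
and $\mu$ is continuous. For a horizon $\tau\le\infty$ we use the follow-up condition

**(I)** $\mu$ is strictly increasing on $[0,\tau)$.

In the frailty model, (I) holds if $F_1$ is strictly increasing on $[0,\tau)$ and $\Pr(C>t\mid U)>0$ almost surely for each $t<\tau$.

### Identification

For a nondecreasing function $q$, define the observable quantity
$$w(t;q)=I\{T_0\le q(Y\wedge t)\}-\Delta I\{Y\le t,\ T_0>q(Y)\}.$$
Almost surely $w(t;g^{-1})=\varepsilon I(M\le t)$. Therefore $q=g^{-1}$ solves
$$E\,w(t;q)=0\qquad\text{for all }t\ge0. \tag{1}$$

To describe the joint distribution, let $\nu$ be the sub-distribution of $(T_0,g^{-1}(Y))$ on $\{\varepsilon=-1\}$, and let $\nu^{\mathsf T}$ be its image under swapping coordinates. Let $\lambda$ be the sub-distribution of $Y=C$ on $\{\varepsilon=0\}$. Let $m_c$ be the law of $T_0$ given $\varepsilon=0$ and $C=c$. Call a probability kernel $\rho_c$ *admissible* if, for $\lambda$-almost every $c$, it is a symmetric bivariate law with margins $m_c$ and no mass on the diagonal.

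**Theorem 1.** *Assume (A) and (I).*

*(a) Every continuous nondecreasing solution of (1) with $q(0)=0$ equals $g^{-1}$ on $[0,\tau)$. Hence $g^{-1}$ and $F_1$ are identified on $[0,\tau)$.*

*(b) Suppose also that $C\le\tau$. The laws of $(T_0,T_1)$ compatible with (A) and with the law of $O$ are exactly the laws of $(X,\tilde g(X'))$, where $\tilde g$ is an increasing bijection of $[0,\infty)$ with $\tilde g^{-1}=g^{-1}$ on $[0,\tau)$, and*
$$(X,X')\sim\nu+\nu^{\mathsf T}+\int\rho_c\,\lambda(dc)$$
*for an admissible kernel $\rho_c$.*

Part (b) gives the sharp identified set for the GMI distribution. For $\tau=\infty$, put $E_r=\{(x,x'):g(x')>rx\}$. The identified set for $S_{\rm G}(r)$ is then the interval of values
$$(\nu+\nu^{\mathsf T})(E_r)+\int\rho_c(E_r)\,\lambda(dc). \tag{2}$$
Its length is at most $\Pr(\varepsilon=0)$. If $g(s)-rs$ does not change sign, then $E_r$ contains or is contained in $\{x'>x\}$, so the length is at most $\Pr(\varepsilon=0)/2$.

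A second prior line closes the interval. Suppose an earlier uncensored time $T_{-1}$, with distribution function $F_{-1}$, satisfies $(T_0,F_{-1}(T_{-1}))\overset d=(T_0,F_1(T_1))$. This holds in the frailty model with three lines. Then
$$S_{\rm G}(r)=\Pr\{F_{-1}(T_{-1})>F_1(rT_0)\},$$
which is identified by part (a) when $\tau=\infty$.

### Estimation

We solve the sample version of (1) by advancing two clocks in turn. Set $s_0=t_0=0$ and $\min\emptyset=\infty$. For $k\ge1$, let
$$s_k=\min\{T_{0i}:T_{0i}>s_{k-1},\ Y_i>t_{k-1}\},$$
$$t_k=\min\{Y_i:\Delta_i=1,\ Y_i>t_{k-1},\ T_{0i}>s_k\}.$$
Each clock runs until one event occurs among the patients still at risk on both clocks. Define $\hat q(0)=0$ and
$$\hat q(t)=s_k\ \ (t_{k-1}<t\le t_k),\qquad \hat g(s)=t_k\ \ (s_k\le s<s_{k+1}),\qquad \hat F_1(t)=\hat F_0\{\hat q(t)\},$$
where $\hat F_0$ is the empirical distribution function of the $T_{0i}$. After sorting, the computation takes linear time. We put $g(\infty)=\infty$.

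**Theorem 2.** *Assume (A). For every $n$ and $x>0$, with $\gamma=3xn^{-1/2}+n^{-1}$,*
$$\Pr\Big[\sup_{t\ge0}\big|\mu\{g(\hat q(t))\}-\mu(t)\big|>\gamma\Big]\le4e^{-x^2/2}.$$
*Under (I), $\hat F_1$ is therefore uniformly consistent on compact subsets of $[0,\tau)$. If $d\mu\ge\pi_0\,dF_1$ on $[0,\tau)$ for some $\pi_0>0$, then with probability at least $1-6e^{-x^2/2}$,*
$$|\hat F_1(t)-F_1(t)|\le\frac{\gamma}{\pi_0}+\frac{x}{2\sqrt n}\quad\text{for all $t$ with }F_1(t)+\gamma/\pi_0<F_1(\tau).$$

### Confidence bands

Fix an integer $d\ge1$. Let

- $g^+(s)$ be the $d$th smallest element of $\{Y_i:\Delta_i=1,\ Y_i>\hat g(s),\ T_{0i}>s\}$;
- $q^+(t)$ be the $d$th smallest element of $\{T_{0i}:T_{0i}>\hat q(t+),\ Y_i>t\}$.

Either is infinite if its set has fewer than $d$ elements. The function $g^+$ will bound $g$ from above, and $q^+$ will bound it from below through its inverse. Let $\beta_n(d)$ be the probability that a simple random walk started at $0$ reaches $-d$ or $d+1$ within $n$ steps. Then $\beta_n(d)\le2e^{-d^2/(2n)}$.

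**Theorem 3.** *(a) Under (A), for every $n$ and $d$,*
$$\Pr\{g(s)<g^+(s)\text{ and }g^{-1}(t)<q^+(t)\text{ for all }s,t\ge0\}\ge1-\beta_n(d).$$
*Equality holds for some law satisfying (A).*

*(b) Uniformly over (A), both $\sup_s[\mu\{g^+(s)\}-\mu\{g(s)\}]$ and $\sup_t[\mu\{g(q^+(t))\}-\mu(t)]$ are at most $d/n+O_p(n^{-1/2})$.*

*(c) Drop (A), and let $g$ be any increasing bijection of $[0,\infty)$. Suppose that $g(T_0)$, $T_1$ and $C$ are independent given some $U$, and that the first two have conditional hazards $\alpha_0(\cdot\mid U)$ and $\alpha_1(\cdot\mid U)$. If $\alpha_0\le\alpha_1$, then $g^{-1}<q^+$ everywhere with probability at least $1-\beta_n(d)$. If $\alpha_0\ge\alpha_1$, the same holds for $g<g^+$.*

Combining (a) with Massart's inequality for $\hat F_0$ gives a band for $F_1$. With probability at least $1-\beta_n(d)-2e^{-x^2/2}$, for all $t$,
$$\sup\{\hat F_0(s):g^+(s)\le t\}-\frac{x}{2\sqrt n}\ \le\ F_1(t)\ \le\ \hat F_0\{q^+(t)\}+\frac{x}{2\sqrt n},$$
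where $\sup\emptyset=0$.

Part (c) allows the treatment effect to vary between patients. Taking $g(s)=rs$, it gives a finite-sample test of the hypothesis that no patient's time is stretched by more than the factor $r$, in the hazard order. The test rejects if $q^+(t)\le t/r$ for some $t$.

### Weak convergence and efficiency

We use two further conditions.

**(R)** On $(0,\tau)$, $F_1$ has a continuous density $f$ and $\mu$ has a continuous positive density $h$. The sub-distributions of $(V,Y)$ on $\{\Delta=1\}$ and $\{\Delta=0\}$ have continuous densities $a_1$ and $a_0$ in a neighborhood of $\{(t,t):0<t<\tau\}$.

Under (R), put $\kappa(t)=\{2a_1(t,t)+a_0(t,t)\}/h(t)$ and
$$\xi(t)=I(V\le t)-F_1(t)-\frac{f(t)}{h(t)}\,\varepsilon\,I(M\le t)\exp\Big(-\int_M^t\kappa\Big).$$

**(E)** The study ends at $\tau<\infty$, and $(V,T_1,C)$ has a positive density $p$ on $(0,\infty)^2\times(0,\tau]$ with respect to $dv\,dy\,(dc+\delta_\tau)$. The function $\sqrt p$ is absolutely continuous in $v$, with derivative square integrable over $\{v\in K\}$ for every compact $K\subset(0,\infty)$. The functions $h$ and $\kappa$ extend continuously to $(0,\tau]$, and there $h$ is positive and continuously differentiable.

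**Theorem 4.** *Assume (A) and (R).*

*(a) Uniformly on every $[\tau_0,\tau_1]\subset(0,\tau)$,*
$$\sqrt n\{\hat F_1(t)-F_1(t)\}=n^{-1/2}\sum_{i=1}^n\xi_i(t)+o_p(1).$$
*This process converges weakly to a zero-mean Gaussian process with covariance $E\{\xi(t)\xi(t')\}$.*

*(b) If (E) also holds, then for each $t\in(0,\tau)$, $\hat F_1(t)$ is regular and semiparametrically efficient in model (A).*

## 3 Example

Let $U$ be standard exponential. Given $U$, let $T_0$, $T_1$ and $C$ be independent exponential variables with rate $U$. The treatment has no effect, and patients with aggressive disease drop out sooner. Here $g(s)=s$, $1-F_1(t)=1/(1+t)$ and $S_{\rm G}(r)=1/(1+r)$.

The observable hazard of $T_1$ is $1/(1+2t)$, so the KM estimator targets $(1+2t)^{-1/2}$. Its median is $1.5$, against a true median of $1$ on both treatments. It therefore reports a 50% gain that does not exist.

Given $T_0=x$, the observable hazard is $2/(1+x+2t)$. The conditional KM estimator thus targets $(1+x)/(1+x+2t)$. Since $T_0/(1+T_0)$ is uniform, the estimator of [2] targets
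$$\int_0^1\frac{dz}{1+2rz}=\frac{\log(1+2r)}{2r}.$$
At the usual threshold $r=1.3$ this equals $0.493$, while the true value is $0.435$.

Conditions (A), (I) and (R) hold with $\tau=\infty$, $h(t)=(1+3t)^{-2}$ and $\kappa(t)=6/(1+3t)$. Hence $\hat F_1$ is root-$n$ consistent, with
$$\xi(t)=I(T_0\le t)-\frac t{1+t}-\varepsilon I(M\le t)\Big(\frac{1+3M}{1+t}\Big)^2 .$$

For $r>1$, the first term of (2) is $\Pr(T_1>rT_0,\ T_0<C)=1/(2+r)$, and $\Pr(\varepsilon=0)=1/3$. The identified set for $S_{\rm G}(1.3)$ therefore lies in $[0.303,0.470]$, which excludes the target of the kernel estimator. The lower end, $1/(2+r)$, is attained by coupling the two times independently within intervals whose endpoints have ratio less than $r$. So $S_{\rm G}(1.3)$ is not point identified from a single prior line.

## 4 Discussion

The prior progression time has mainly been used to normalize the new one. We have shown that it also identifies the survival curve under informative censoring, and that this curve can be estimated efficiently without smoothing. Theorem 1(b) describes exactly what remains unknown: the time change beyond the end of follow-up, and the within-patient dependence among patients censored before either event.

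Condition (A) is a substantive assumption. It can fail if enrollment or censoring depends directly on the realized $T_0$, rather than on the patient's underlying condition. The method of [2] allows censoring to depend directly on $T_0$, so neither model contains the other. Condition (A) also uses one time change for all patients. Theorem 3(c) gives one-sided statements when effects vary.

The efficiency result requires that dropout be possible throughout follow-up. It is not a claim about data with no dropout, where the empirical distribution function is available. We have not studied the estimator by simulation, and the distribution-free band will be wide in very small trials. Estimating the endpoints of (2) is a natural next problem.

## Appendix: Proofs of Theorems 1–4

All procedures are equivariant under increasing transformations of $T_0$. Except in the proof of Theorem 1(b), we therefore replace $T_0$ by $V$ and take $g=\mathrm{id}$. Almost surely, the $V_i$ and the uncensored $Y_i$ are all distinct and differ from every censored $Y_i$.

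Let $\mathcal G$ be generated by the $C_i$, the unordered pairs $\{V_i,T_{1i}\}$, and the order within each pair having $\varepsilon_i=0$. The $M_i$ and $|\varepsilon_i|$ are $\mathcal G$-measurable. By (A), the nonzero $\varepsilon_i$ are independent fair signs given $\mathcal G$. Thus
$$W(t)=\sum_i\varepsilon_iI(M_i\le t)=\sum_iw_i(t;\mathrm{id})$$
is, given $\mathcal G$, a simple random walk with at most $n$ steps. Hoeffding's maximal inequality gives
$$\Pr\{\sup_t|W(t)|\ge x\sqrt n\}\le2e^{-x^2/2}. \tag{3}$$
Massart's inequality [19] states that the empirical version $H_n$ of any distribution or sub-distribution function $H$ satisfies
$$\Pr\{\sup|H_n-H|>x/(2\sqrt n)\}\le2e^{-x^2/2}. \tag{4}$$

**Lemma 1.** *For every $t$, $\sum_iw_i(t;\hat q)\in\{0,1\}$.*

*Proof.* Suppose $V_i\le\hat q(Y_i\wedge t)$, and let $k$ be the least index with $V_i\le s_k$. Then $V_i>s_{k-1}$ and $Y_i\wedge t>t_{k-1}$, so $V_i=s_k$. Conversely, the patient who defines $s_k$ satisfies the inequality whenever $t>t_{k-1}$. The first term of $w$ therefore sums to $\#\{k\ge1:s_k<\infty,\ t_{k-1}<t\}$.

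If $\Delta_i=1$, $t_{k-1}<Y_i\le t_k$ and $V_i>s_k$, then $Y_i=t_k$. The second term therefore sums to $\#\{k\ge1:t_k\le t\}$. The first count exceeds the second by $0$ or $1$. ∎

Put $J_y=I\{V\le q(y)\}-I(V\le y)$. The definition of $w$ gives
$$w(t;q)-w(t;\mathrm{id})=I(Y>t)J_t+(1+\Delta)I(Y\le t)J_Y. \tag{5}$$

**Lemma 2.** *Let $q$ be nondecreasing and left-continuous, with values in $[0,\infty]$ and $q(0)=0$. Fix $t$, and put $B_t=(t\wedge q(t),\,t\vee q(t)]$. There exist $u\in[0,t]$ and $\sigma\in\{-1,1\}$, depending only on $q$ and $t$, such that every observation satisfies*
$$\sigma\{w(t;q)-w(u;q)-w(t;\mathrm{id})+w(u;\mathrm{id})\}\ \ge\ \max\big\{I(Y>t)|J_t|,\ I(\varepsilon=1,M\in B_t)\big\}.$$

*Proof.* If $q(t)=t$, take $u=t$.

If $q(t)>t$, take $\sigma=1$ and $u=\sup\{v\le t:q(v)\le v\}$. Left-continuity gives $q(u)\le u$.

If $q(t)<t$, take $\sigma=-1$ and $u=\sup\{v\le t:q(v)\ge v\}$. Monotonicity gives $q(u)\ge u$.

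In the last two cases $u<t$, $\sigma J_u\le0$, and $\sigma J_y\ge0$ for $y\in(u,t]$. By (5), the left side of the lemma equals
$$\sigma\{I(Y>t)J_t+(1+\Delta)I(u<Y\le t)J_Y-I(Y>u)J_u\}\ \ge\ I(Y>u)|J_{Y\wedge t}|.$$
This is at least $I(Y>t)|J_t|$.

Now suppose $\varepsilon=1$ and $M\in B_t$, so that $M=V<Y$. If $\sigma=1$, then $Y>V>t$ and $J_t=1$. If $\sigma=-1$, then $Y>V>q(t)\ge u$ and $q(Y\wedge t)<V\le Y\wedge t$. In both cases $I(Y>u)|J_{Y\wedge t}|=1$. ∎

Since $u$ and $\sigma$ do not depend on the observation, we may apply Lemma 2 to $\hat q$ and sum over the sample. With Lemma 1, this gives
$$\max\Big\{\sum_iI(Y_i>t)|J_{t,i}|,\ \sum_iI(\varepsilon_i=1,M_i\in B_t)\Big\}\le1+2\sup_{v\le t}|W(v)|. \tag{6}$$

### Proof of Theorem 1

(a) Let $q$ solve (1). Taking expectations in Lemma 2 gives $|\mu\{q(t)\}-\mu(t)|\le0$. By (I), $q(t)=t$ for $t<\tau$. The inverse time change of any other model that satisfies (A) and has the same law of $O$ solves (1). Thus $g^{-1}$, and with it $F_1=F_0\circ g^{-1}$, is identified on $[0,\tau)$.

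(b) We have $Y\le\tau$. By (a) and continuity, $\varepsilon$, $\nu$, $\lambda$ and $m_c$ are the same in all compatible models. In any such model, with time change $\tilde g$, the pair $(T_0,\tilde g^{-1}(T_1))$ is exchangeable given $C$. Its law is $\nu$ on $\{\varepsilon=-1\}$, and hence $\nu^{\mathsf T}$ on $\{\varepsilon=1\}$. The event $\{\varepsilon=0\}$ is invariant under the swap. On that event the conditional law given $C=c$ is therefore admissible. This proves necessity.

Conversely, start from the true law and put $T^*=g^{-1}(T_1)$. On $\{\varepsilon=0\}$, keep $C$ and redraw $(T_0,T^*)$ from $\rho_C$. Both coordinates still exceed $g^{-1}(C)$, and the law of $(T_0,C)$ on this event is unchanged. The law of $O$ is thus unchanged, and exchangeability given $C$ is preserved.

Finally, set $T_1=\tilde g(T^*)$. Using $\tilde g$ in place of $g$ only moves values of $T_1$ within $(\tau,\infty)$, where they are never observed. The resulting law satisfies (A) and has the required form. ∎

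### Proof of Theorem 2

Let $\mu_n$ be the empirical version of $\mu$. By (6),
$$\sup_t|\mu\{\hat q(t)\}-\mu(t)|\le n^{-1}\{1+2\sup|W|\}+2\sup|\mu_n-\mu|.$$
The first assertion follows from (3) and (4). Under (I), it implies that $\hat q$, and hence $\hat F_1$, is uniformly consistent on compact subsets of $[0,\tau)$.

For the last assertion, work on the event where the supremum is at most $\gamma$. If $F_1(t)+\gamma/\pi_0<F_1(\tau)$, then $\hat q(t)\ge\tau$ would give $\mu\{\hat q(t)\}-\mu(t)>\gamma$. Hence $\hat q(t)<\tau$, and so $|F_1\{\hat q(t)\}-F_1(t)|\le\gamma/\pi_0$. Applying (4) to $\hat F_0$ completes the proof. ∎

### Proof of Theorem 3

(a) We follow the estimator as the square $[0,u]^2$ grows. At each time $u$, exactly one of two states holds, and each state has a queue of patients.

- *Horizontal:* $s_k\le u<s_{k+1}$ and $t_k\le u$ for some $k$. The queue is $\{i:\Delta_i=1,\ t_k<Y_i\le u,\ V_i>u\}$.
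- *Vertical:* $t_{k-1}\le u<t_k$ and $s_k\le u$ for some $k\ge1$. The queue is $\{i:s_k<V_i\le u,\ Y_i>u\}$.

Let $L(u)$ be the length of the queue. By definition, $g^+(u)\le u$ exactly when the state is horizontal and $L(u)\ge d$. Likewise, $q^+(u)\le u$ exactly when the state is vertical and $L(u)\ge d$. The band therefore fails exactly when $\sup_uL(u)\ge d$.

Suppose the state just before $u$ is horizontal with index $k$. Only two kinds of event at $u$ have an effect.

1. An uncensored $Y_i=u$ with $V_i>u$, that is, a sign $\varepsilon_i=-1$, adds $i$ to the queue.
2. An event $V_i=u$ with $Y_i>t_k$ sets $s_{k+1}=u$ and removes $i$ from the queue if it was there. If other members remain, the one with the smallest $Y$ defines $t_{k+1}$ and leaves, and the state stays horizontal. Otherwise the state becomes vertical, with an empty queue.

A sign $\varepsilon_i=1$ at $u$ is of the second kind, with $i$ outside the queue. It changes $L$ to $(L-1)^+$.

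Suppose instead that the state is vertical with index $k$. There are three kinds of event.

1. A sign $\varepsilon_i=1$ at $u$ adds $i$ to the queue.
2. An uncensored $Y_i=u$ with $V_i>s_k$ sets $t_k=u$ and removes $i$ from the queue if it was there. If other members remain, the one with the smallest $V$ defines $s_{k+1}$ and leaves, and the state stays vertical. Otherwise the state becomes horizontal, with an empty queue.
3. Censoring at $u$ can only remove members.

A sign $\varepsilon_i=-1$ at $u$ is of the second kind, with $i$ outside the queue. It changes $L$ to $(L-1)^+$.

List the nonzero signs as $\varepsilon_{(1)},\varepsilon_{(2)},\dots$ in order of $M_i$. Put $\sigma_j=1$ if the state just before the $j$th sign is vertical, and $\sigma_j=-1$ otherwise. We have shown that the $j$th sign changes $L$ to $(L+\sigma_j\varepsilon_{(j)})^+$, and that $L$ increases at no other time. Thus $L$ is bounded by the Lindley recursion
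$$R_0=0,\qquad R_j=(R_{j-1}+\sigma_j\varepsilon_{(j)})^+ .$$

The rules above use only events that have already occurred. Given $\mathcal G$, $\sigma_j$ is therefore a function of $\varepsilon_{(1)},\dots,\varepsilon_{(j-1)}$. It follows that the products $\sigma_j\varepsilon_{(j)}$ are independent fair signs. The chain $R_j$ then has the law of $|Z_j-\tfrac12|-\tfrac12$, where $Z$ is a simple random walk started at $0$. There are at most $n$ steps, so $\Pr(\sup L\ge d)\le\beta_n(d)$.

For equality, take $C=\infty$. Let $\min(V,T_1)$ and $\max(V,T_1)$ be independent and uniform on $(0,1)$ and $(1,2)$, and order them by a fair coin. The only events in $(0,1)$ are then the $n$ signs, so $\sup L=\max_{j\le n}R_j$.

(b) Put $z=\max\{s,\hat g(s)\}$. Fewer than $d$ patients have $\varepsilon=-1$ and $z<M<g^+(s)$. By (4),
$$\mu\{g^+(s)\}-\mu(z)\le d/n+O_p(n^{-1/2})$$
uniformly in $s$. Since $\hat q(t)\le s$ for every finite $t\le\hat g(s)$, Theorem 2 gives $\mu(z)-\mu(s)=O_p(n^{-1/2})$ uniformly.

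Similarly, fewer than $d$ patients have $\varepsilon=1$ and $\max\{t,\hat q(t+)\}<M<q^+(t)$. The bound for $q^+$ follows from (4) and Theorem 2 in the same way.

(c) The queue rules do not use (A). Let $L^*$ equal $L$ in the vertical state and $0$ in the horizontal state. After the $j$th sign, $L^*$ is at most $(L^*+\varepsilon_{(j)})^+$, and it increases at no other time.

Given all $(U_i,C_i,M_i)$, the nonzero signs are independent. Each equals $1$ with probability $\alpha_0/(\alpha_0+\alpha_1)$, evaluated at $(M_i,U_i)$. If $\alpha_0\le\alpha_1$, this is at most $1/2$. The Lindley recursion is increasing in its steps, so $\Pr(\sup L^*\ge d)\le\beta_n(d)$. The other case is the same, using the horizontal queue and reversed signs. ∎

### Proof of Theorem 4(a)

Put $e_n(t)=\sqrt n\{\hat q(t)-t\}$ and $G_n=n^{-1/2}W$. With $q=\hat q$ in $J$, define
$$D_n(t)=n^{-1/2}\sum_iI(Y_i>t)J_{t,i},\qquad K_n(t)=n^{-1/2}\sum_i(1+\Delta_i)I(Y_i\le t)J_{Y_i,i}.$$
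Lemma 1 and (5) give, uniformly in $t$,
$$D_n+K_n=-G_n+O(n^{-1/2}). \tag{7}$$
Fix $0<u<\tau_0$ and let $\mathcal I=[u,\tau_1]$. By Theorem 2 and the positivity of $h$, $\sup_{\mathcal I}|e_n|=O_p(1)$.

*Step 1: the term $D_n$.* The events $\{t<V\le t+z,\ Y>t\}$ and $\{\varepsilon=1,\ t<M\le t+z\}$ differ only when $V$ and $Y$ both lie within $z$ of $t$. By (R), this has probability $O(z^2)$. The same holds for the corresponding events with $z<0$. Hence
$$E\big[I(Y>t)\{I(V\le t+z)-I(V\le t)\}\big]=h(t)z+o(|z|)$$
uniformly on $\mathcal I$. The empirical process indexed by rectangles is asymptotically equicontinuous. Therefore $D_n=he_n+o_p(1)$ uniformly on $\mathcal I$.

*Step 2: equicontinuity of $e_n$.* For a fixed interval $A\subset\mathcal I$ and a fixed real $z$, let
$$K_n(A;z)=n^{-1/2}\sum_i(1+\Delta_i)I(Y_i\in A)\{I(V_i\le Y_i+z/\sqrt n)-I(V_i\le Y_i)\}.$$
By (R), its mean tends to $z\int_A\kappa h$ and its variance is $O(n^{-1/2})$. So it converges in probability to $z\int_A\kappa h$.

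On the event $\sup_{\mathcal I}|e_n|\le z_0$, the oscillation of $K_n$ over $A$ is at most
$$K_n(A;z_0)-K_n(A;-z_0)=2z_0\int_A\kappa h+o_p(1).$$
Taking fine partitions shows that $K_n$ is asymptotically equicontinuous on $\mathcal I$. So is $G_n$, since $\mu$ is continuous. By (7) and Step 1, $D_n$ and $e_n$ are asymptotically equicontinuous as well.

*Step 3: the term $K_n$.* Fix $\delta>0$. For a large $z_0$ and a fine fixed partition, with probability close to one, $|e_n|\le z_0$ and $e_n$ oscillates by at most $\delta$ on each cell $A$. On each cell we then have $z^-\le e_n\le z^+$, where $z^+-z^-\le3\delta$ and both numbers belong to the finite grid $\delta\mathbb Z\cap[-z_0-\delta,z_0+\delta]$.

The increment of $K_n$ over $A$ lies between $K_n(A;z^-)$ and $K_n(A;z^+)$. Only finitely many such variables occur, and Step 2 controls the last incomplete cell. Since $\delta$ is arbitrary,
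$$K_n(t)-K_n(u)=\int_u^t\kappa he_n+o_p(1)=\int_u^t\kappa D_n+o_p(1)$$
uniformly on $\mathcal I$. Substituting in (7) gives a linear Volterra equation. By Gronwall's inequality, uniformly on $\mathcal I$,
$$D_n(t)=D_n(u)e^{-\int_u^t\kappa}-\int_{(u,t]}e^{-\int_v^t\kappa}\,dG_n(v)+o_p(1).$$

*Step 4: the origin.* By (6), $|D_n(u)|\le n^{-1/2}+2\sup_{v\le u}|G_n(v)|$. Doob's inequality gives $E\sup_{v\le u}G_n(v)^2\le8\mu(u)$. Also, since $\kappa\ge0$,
$$\sup_{t\in\mathcal I}\Big|\int_{(0,u]}e^{-\int_v^t\kappa}\,dG_n(v)\Big|\le\Big|\int_{(0,u]}e^{-\int_v^u\kappa}\,dG_n(v)\Big|,$$
and the right side has second moment at most $2\mu(u)$. Letting $u\downarrow0$ yields
$$D_n(t)=-\int_{(0,t]}e^{-\int_v^t\kappa}\,dG_n(v)+o_p(1)$$
uniformly on $[\tau_0,\tau_1]$.

Finally, equicontinuity of the empirical process of $V$ gives
$$\sqrt n\{\hat F_1(t)-F_1(t)\}=\sqrt n\{\hat F_0(t)-F_0(t)\}+f(t)e_n(t)+o_p(1).$$
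Inserting $e_n=D_n/h+o_p(1)$ proves the expansion.

The last term of $\xi(t)$ is the product of a continuous function of $t$, the indicator $I(M\le t)$, and the fixed bounded variable $\varepsilon I(M\le\tau_1)\exp(-\int_M^{\tau_0}\kappa)$. Thus $\{\xi(t):\tau_0\le t\le\tau_1\}$ is a Donsker class, and weak convergence follows. ∎

### Proof of Theorem 4(b)

We use two results from [20]. Differentiability in quadratic mean is preserved under measurable maps, with the score replaced by its conditional expectation (Lemma 25.34). An estimator that is asymptotically linear with the efficient influence function is regular and efficient (Lemma 25.23). It suffices to exhibit submodels whose scores form a dense linear subspace of $L_2^0$, the mean-zero square-integrable functions of $O$, and along which $\xi(t)$ is a gradient.

*Submodels.* Let $\phi(v,y,c)$ be bounded, symmetric in $(v,y)$ and of mean zero. Let $\psi\in C_c^1(0,\infty)$. Draw $(V,T_1,C)$ from $(1+\theta\phi)p$ and set $T_0=V+\theta\psi(V)$. For small $|\theta|$, this law satisfies (A).

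Its root density is obtained from $\{(1+\theta\phi)p\}^{1/2}$ by the $L_2$ isometry induced by the change of variable in $v$. These isometries are strongly continuous in $\theta$. By (E), their action on $\sqrt p$ is differentiable at $\theta=0$. The submodel is therefore differentiable in quadratic mean. Its observed score is $E(\phi\mid O)+\ell_\psi$, where $\ell_\psi$ is linear in $\psi$.

Take $\phi=0$, and let $q_\theta$ be the inverse of $\mathrm{id}+\theta\psi$. Then $E_\theta w(u;\mathrm{id})=Ew(u;q_\theta)$ and $q_\theta=\mathrm{id}-\theta\psi+o(\theta)$ uniformly. Differentiating with the help of (5) and (R) gives, for $u<\tau$,
$$E\{\varepsilon I(M\le u)\ell_\psi\}=-h(u)\psi(u)-\int_0^u\kappa h\psi .$$
Since $M<\tau$ almost surely on $\{\varepsilon\ne0\}$, it follows that for $\eta\in L_2(d\mu)$,
$$E\{\varepsilon\eta(M)\ell_\psi\}=-\int_0^\tau\eta\,\{(h\psi)'+\kappa h\psi\}. \tag{8}$$

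*The gradient.* The last term of $\xi(t)$ changes sign when $V$ and $T_1$ are swapped. Hence $E\{\xi(t)\phi\}=E\{I(T_1\le t)\phi\}$, which is the derivative of $F_1(t)$ in the direction $\phi$.

In the direction $\psi$, $F_1(t)$ is constant. We have $E\{I(V\le t)\ell_\psi\}=-f(t)\psi(t)$, and (8) gives
$$E\{\xi(t)\ell_\psi\}=-f(t)\psi(t)+\frac{f(t)}{h(t)}\int_0^te^{-\int_v^t\kappa}\{(h\psi)'+\kappa h\psi\}(v)\,dv=0 .$$
So $\xi(t)$ is a gradient.

*Density of the scores.* Let $\zeta\in L_2^0$ be orthogonal to all the scores. Write it as $\zeta_1(v,y)$ on $\{\Delta=1\}$ and $\zeta_0(v,c)$ on $\{\Delta=0\}$. Orthogonality to every $E(\phi\mid O)$ means that $\zeta$ changes sign when $V$ and $T_1$ are swapped. Since $p>0$, almost everywhere,
$$\zeta_0(v,c)=-\zeta_1(y,v)\quad(v<c<y),$$
$$\zeta_1(v,y)=-\zeta_1(y,v)\quad(v<y<c),$$
$$\zeta_0(v,c)=-\zeta_0(y,c)\quad(c<v\wedge y).$$

In the first identity, the left side does not involve $y$ and the right side does not involve $c$. Every $c\in(v,\tau]$ is compatible with all $y>\tau$, and every $y>v$ is compatible with an interval of values of $c$. Both sides therefore equal a function $\eta(v)$. The second identity then gives $\zeta_1(v,y)=\eta(v)$ for $v<y$. The third gives $\zeta_0(v,c)=0$ for $c<v$. Thus $\zeta=\varepsilon\eta(M)$ with $\eta\in L_2(d\mu)$.

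Given a continuous $\chi$ with compact support in $(0,\tau)$, put
$$\psi(u)=\frac1{h(u)}\int_0^ue^{-\int_v^u\kappa}\chi(v)\,dv,\qquad 0<u\le\tau .$$
By (E), $\psi$ extends to an element of $C_c^1(0,\infty)$, and $(h\psi)'+\kappa h\psi=\chi$ on $(0,\tau)$. By (8), $\int\eta\chi=0$ for every such $\chi$. Hence $\eta=0$ almost everywhere, and $\zeta=0$. The scores are dense, so $\xi(t)$ is the efficient influence function. ∎
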